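# Wach modules over arbitrarily ramified bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abhinandan proved that lattices in crystalline representations of a small smooth algebra over an absolutely unramified base are classified by Wach modules. We remove the hypothesis on ramification. We also classify lattices in semistable representations, over bases with semistable reduction. In both cases the only condition on the Galois action is that $N/\mu N$ be generated by invariants. The crystalline result is new even for a $p$-adic field, where it shows that the second of the two conditions in Watanabe's classification is redundant.

## 1. Introduction

Let $p$ be any prime and $k$ a perfect field of characteristic $p$. Put $W=W(k)$ and $K_0=W[1/p]$. Let $K/K_0$ be finite and totally ramified, with uniformiser $\pi$ and Eisenstein polynomial $E$. Let $C=\widehat{\bar K}$ and $A_{\inf}=W(O_C^\flat)$. Normalise the valuations of $C$ and $C^\flat$ by $v(p)=v(p^\flat)=1$. With $\varepsilon=(1,\zeta_p,\dots)$, put
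$$q=[\varepsilon],\qquad \mu=q-1,\qquad \xi=\mu/\varphi^{-1}(\mu),\qquad [p]_q=\varphi(\xi),\qquad u=[\pi^\flat].$$
We write $\chi$ for the cyclotomic character. The Kummer cocycle $c_a$ of $a$ is defined by $g[a^\flat]=q^{c_a(g)}[a^\flat]$.

### 1.1. Previous results

For $K=K_0$, lattices in crystalline representations of $G_K$ correspond to Wach modules over $W[[\mu]]$, by Wach, Colmez and Berger [Wa, Co, Be2]. Abhinandan [A1, Theorem 1.5] extended this to small smooth $W$-algebras, and compared these modules with prismatic $F$-crystals in [A2]. Abhinandan and Benois [AB] added a horizontal log structure. All of these results assume $K=K_0$. For ramified $K$, the classical coefficient ring $\mathbf A_K\cap A_{\inf}$ does not see the ramification [W2].

For ramified $K$, the best result I know is Watanabe's [W1], which treats representations of $G_K$ only. He uses finite free $(\varphi,\Gamma)$-modules $N$ of finite height over the Witt vectors of the tilted cyclotomic tower, subject to two conditions:

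1. $N/\mu N$ has a basis of invariants.
2. For a certain Teichmüller element $[a]$, the module $N/[a]N$ is generated by its $\varphi$-finite invariants.

Condition 2 follows an idea of H. Du [Du] and has no counterpart in the classical definition. Watanabe reports that he tried, without success, to prove crystallinity from condition 1 alone.

Crystalline and semistable local systems are classified for any ramification by prismatic $F$-crystals [BS, DLMS1, GR, DLMS2]. These involve descent data rather than a $\Gamma$-action, and we use them as input.

### 1.2. Results

Fix $0\le m\le d$ and put
$$R^\square=O_K\langle X_1,\dots,X_m,X_{m+1}^{\pm1},\dots,X_d^{\pm1}\rangle/(X_1\cdots X_m-\pi).$$
Here and below, the relation is omitted if $m=0$. Let $R$ be the $p$-adic completion of an étale $R^\square$-algebra, with $R_k=R/\pi$ geometrically connected. Let $G_R=\pi_1(R[1/p])$.

Put $L_0=K(\mu_{p^\infty})$ and $L_1=L_0(\pi^{1/p^\infty})$. Let $L$ be one of these fields, with $L=L_1$ if $m\ge1$, and put $\Lambda_L=W(O_{\hat L}^\flat)$. Let $A_L^\square$ be the $(p,\mu)$-adic completion of
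$$\Lambda_L[X_1,\dots,X_m,X_{m+1}^{\pm1},\dots,X_d^{\pm1}]/(X_1\cdots X_m-u).$$
Let $A_L$ be the complete formally étale $A_L^\square$-algebra with $A_L/\xi=R\hat\otimes_{O_K}O_{\hat L}$. It has a Frobenius with $\varphi(X_i)=X_i^p$, and an action of
$$\Gamma_L=\{(\sigma,g)\in\mathbb Z_p^d\rtimes_\chi\mathrm{Gal}(L/K):\ \sigma_1+\dots+\sigma_m=c_\pi(g)\text{ if }m\ge1\}.$$
The element $(\sigma,g)$ acts by $g$ on $\Lambda_L$ and by $X_i\mapsto q^{\sigma_i}X_i$.

We consider two cases, and in each we write $A=A_L$ and $\Gamma=\Gamma_L$.

* **(cr)** $m=0$ and $L=L_0$.
* **(st)** $m\ge1$ and $L=L_1$. For $m=1$ the ring $R$ is smooth.

**Definition.** A *Wach module* is a finitely presented $A$-module $N$ with a semilinear $\Gamma$-action such that:

* **(W1)** the sequence $p,\mu$ is regular on $N$, and $N[1/p]$ and $N[1/\mu]$ are projective over $A[1/p]$ and $A[1/\mu]$;
* **(W2)** $N$ is equipped with an equivariant isomorphism $(\varphi^*N)[1/[p]_q]\cong N[1/[p]_q]$;
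* **(W3)** $N/\mu N$ is generated by its $\Gamma$-invariants.

A *Wach bundle* is a $\Gamma$-equivariant vector bundle $\mathcal N$ on $U=\operatorname{Spec}A\setminus V(p,\mu)$ such that $N=H^0(U,\mathcal N)$ is equipped with (W2), and $N[1/p]/\mu$ is generated by its invariants.

No continuity is assumed. The representation $T(\mathcal N)$ of $G_R$ is defined in §2.

**Theorem A.** *Let $K$ have arbitrary ramification. In case (cr), the functors*
$$\{\text{Wach modules}\}\longrightarrow\{\text{Wach bundles}\}\xrightarrow{\ T\ }\mathrm{Rep}^{\mathrm{cris}}_{\mathbb Z_p}(G_R)$$
*are equivalences of categories. In case (st), the same holds with $\mathrm{Rep}^{\mathrm{st}}_{\mathbb Z_p}(G_R)$.*

**Corollary B.** *In Watanabe's classification, condition 1 implies condition 2.*

For general $K$ the ring $A$ is not noetherian, as in [W1]. For cyclotomic $K$ a noetherian ring suffices. If $m=0$, write $R=R_0\otimes_WO_K$ with $R_0$ formally étale over $W\langle X_i^{\pm1}\rangle$.

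**Corollary C.** *Let $m=0$ and $K=K_0(\zeta_{p^n})$, with $n\ge0$. Then Theorem A holds with $A$ replaced by $A^{(n)}=R_0[[q^{1/p^n}-1]]$. Over this ring, (W3) says that $\Gamma$ acts trivially on $N/\mu N$.*

The case $n=0$ is [A1, Theorem 1.5]. There the projectivity in (W1) is automatic [A1, §3.2].

The main difficulty is to exclude monodromy in case (cr). Triviality modulo $\mu$ over $A_{\inf}$ does not do this. For example, the Tate curve gives a module with basis $e_0,\mu^{-1}e_1$, where $ge_0=e_0+c_\pi(g)e_1$ and $ge_1=\chi(g)e_1$, and this module is trivial modulo $\mu$. We compute the monodromy operator from the first-order term of the Galois action (Theorem 4.1). This rests on a non-approximation result in $B_{\mathrm{cris}}^+$, proved with a Gauss valuation of irrational radius (Proposition 3.1).

### 1.3. Results that we quote

Crystalline and semistable local systems are meant in Faltings' sense. For $m=0$, crystallinity agrees with Brinon's notion, which is used in [A1]; see [DLMS1].

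**(Q1)** [BMS, Lemmas 4.6, 4.26, 4.27, Theorem 4.28]. Vector bundles on $\operatorname{Spec}A_{\inf}\setminus V(p,\mu)$ are free. A *BKF module* is a finite free $A_{\inf}$-module $M$ with an isomorphism $(\varphi^*M)[1/[p]_q]\cong M[1/[p]_q]$. Put $T(M)=(M\otimes W(C^\flat))^{\varphi=1}$. Then:

* $M[1/\mu]=T(M)\otimes A_{\inf}[1/\mu]$;
* $M\otimes B_{\mathrm{cris}}^+$ has a basis in which $\varphi$ has an invertible matrix over $W(\bar k)[1/p]$ (Fargues–Fontaine);
* the functor $M\mapsto(T(M),M\otimes B_{\mathrm{dR}}^+)$ is fully faithful (Fargues).

**(Q2)** We have $H^1(G_K,C(i))=0$ for $i\ne0$ [Ta]. De Rham representations are potentially semistable ([Be1], with the theorem of André, Kedlaya and Mebkhout). If $y\in B_{\mathrm{cris}}$ and $\varphi^i(y)\in B_{\mathrm{dR}}^+$ for all $i\geq0$, then $\varphi^2(y)\in B_{\mathrm{cris}}^+$ [Fo, 5.3.7].

**(Q3)** [GY, Theorem 1.1]. A $\mathbb Z_p$-local system on the generic fibre of a smooth (resp. semistable) formal $O_K$-scheme is crystalline (resp. semistable) if and only if it is so at every classical point.

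**(Q4)** Every crystalline $\mathbb Z_p$-local system on the generic fibre of a smooth formal $O_K$-scheme is the étale realisation of an analytic prismatic $F$-crystal [GR, DLMS1]. The same holds for semistable local systems and semistable formal schemes, on the log prismatic site [DLMS2]. Such a crystal assigns to each bounded (log) prism $(B,I)$ a vector bundle on $\operatorname{Spec}B\setminus V(p,I)$, with a Frobenius isomorphism away from $I$, compatibly with pullback.

The papers [GY] and [DLMS2] are cited in their arXiv versions. Corollary B needs neither of them.

## 2. Preliminaries

Let $k_L$ be the residue field of $L$. The actions of $\varphi$ and $(\sigma,g)$ extend uniquely from $A_L^\square$ to $A_L$ by formal étaleness, lifting Frobenius and $1\otimes g$ on $R_k\otimes_kk_L$.

Let $\mathfrak S$ be defined like $A_L$, with $(W[[u]],E(u))$ in place of $(\Lambda_L,\xi)$. It is noetherian, $\mathfrak S/E=R$, and $\mathfrak S/p$ is regular. We have
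$$A_{L_1}=\mathfrak S\hat\otimes_{W[[u]]}\Lambda_{L_1},\qquad\text{and}\qquad A_L=R_0\hat\otimes_W\Lambda_L\ \text{ if }m=0.$$
Hence $A_L$ is a completed direct sum of copies of $\Lambda_L$, on a basis lifting a $k$-basis of $R_k$. In particular, $p,\mu$ is regular on $A_L$, and nonzero elements of $\Lambda_L$ are nonzerodivisors.

**Lemma 2.1.** *Let $a,b$ be a regular sequence in a ring $B$, and put $U=\operatorname{Spec}B\setminus V(a,b)$. Let $\mathcal N$ be a vector bundle on $U$, and put $N=H^0(U,\mathcal N)$.*

1. *If $a,b$ is regular on a module $P$, then $P=H^0(U,\tilde P)$.*
2. *There is a sequence $0\to\mathcal N\to\mathcal O^s\to\mathcal O^{s'}$ that is exact after every base change. Thus $N=\ker(B^s\to B^{s'})$.*
3. *If $z\in B$ is a nonzerodivisor, then $N/zN$ injects into $H^0(U,\mathcal N/z)$. If also $V(z,z')=V(a,b)$, then $z,z'$ is regular on $N$.*

*Proof.* (1) Put $Z=V(a,b)$. Both $H^0_Z(P)$ and $H^0_Z(P/a)$ vanish. So $a$ is injective on the $a$-power torsion module $H^1_Z(P)$, which is therefore zero.

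(2) As $U$ is quasi-affine, $\mathcal N^\vee$ has a presentation by finite free sheaves. Dualise it.

(3) Apply $H^0$ to $0\to\mathcal N\xrightarrow{z}\mathcal N\to\mathcal N/z\to0$. The element $z'$ is invertible on $\mathcal N/z$. ∎

By (1), restriction from Wach modules to Wach bundles is fully faithful.

**The functor $T$.** Let $\bar R\supset O_{\bar K}$ be the integral closure of $R$ in a universal cover of $R[1/p]$. Choose compatible $p$-power roots of the $X_i$ in $\bar R$, with $X_1^\flat\cdots X_m^\flat=\pi^\flat$ if $m\geq1$. Adjoining these roots and $L$ gives the usual perfectoid tower, with group $\Gamma=G_R/H$. Its tilt is the completed perfection of $A/p$. The assignment $X_i\mapsto[X_i^\flat]$ gives a $(\varphi,G_R)$-equivariant map $A\to W(\bar R^\flat)$; see [BMS, §9] and [CK, §3].

Put $\mathbf A=A[1/\mu]^\wedge_p$ and $\tilde{\mathbf A}=W(\bar R^\flat[1/p^\flat])$. A Wach bundle pulls back to a finite projective étale $\varphi$-module $\mathcal N_{\mathbf A}$ over $\mathbf A$. Define
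$$T(\mathcal N)=(\mathcal N_{\mathbf A}\otimes_{\mathbf A}\tilde{\mathbf A})^{\varphi=1}.$$
Katz's equivalence, tilting, and invariance under completed perfection ([KL], [BS, §3]) show that $T(\mathcal N)$ is a continuous finite free $\mathbb Z_p$-representation of $H$, and that
$$T(\mathcal N)\otimes\tilde{\mathbf A}=\mathcal N_{\mathbf A}\otimes\tilde{\mathbf A},\qquad \operatorname{Hom}_H(T(\mathcal N),T(\mathcal N'))=\operatorname{Hom}_\varphi(\mathcal N_{\mathbf A},\mathcal N'_{\mathbf A}).\tag{2.1}$$

The action of $G_R$ is also continuous. Indeed, let $H_n$ be the kernel of $H$ acting on $T(\mathcal N)/p^n$. Then $G_R/H_n$ is a compact $p$-adic Lie group, and by Serre's theorem its subgroups of finite index are open.

## 3. A non-approximation result

In §§3–4 we assume that $k$ is algebraically closed. Let $\nu:B_{\mathrm{cris}}^+\to K_0$ be the $G_{K_0}$-invariant ring map extending $A_{\inf}\to W$. Let $t=\log q$. Recall that $t/\mu\in A_{\mathrm{cris}}^\times$, that $\nu(t/\mu)=1$, and that $\nu(\mu)=0$. Put
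$$\varpi=[p^\flat],\qquad \ell=\log\varpi\in B_{\mathrm{st}}^+=B_{\mathrm{cris}}^+[\ell].$$
Then $g\ell=\ell+c_p(g)t$ and $\varphi(\ell)=p\ell$.

**Proposition 3.1.** *Let $y\in B_{\mathrm{cris}}^+$ and $\lambda\in K_0$. Suppose that*
$$(g-1)y\in t\cdot(\lambda c_p(g)+\ker\nu)\qquad\text{for all }g\in G_K.$$
*Then $\lambda=0$.*

Fix an **irrational** number $r$ with $1<r<p$. On $A_{\inf}[1/p,1/\varpi]$ consider the Gauss valuation
$$w\Big(\sum_ip^i[x_i]\Big)=\inf_i\,(i+r\,v(x_i)).$$
It is multiplicative [FF, §1.4]. Let $\mathcal B$ be the completion. The group $G_{K_0}$ acts on $\mathcal B$ continuously and by isometries. Since $w(p-\varpi)=1$, the divided powers of $p-\varpi$ have $w\ge0$. So there is an equivariant map $B_{\mathrm{cris}}^+\to\mathcal B$, with $w\geq0$ on $A_{\mathrm{cris}}$.

**Lemma 3.2.** *For every finite sum indexed by $a\in\mathbb Z[1/p]\setminus\{0\}$, with $b_a\in K_0$,*
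$$w\Big(t-\sum_ab_a\varpi^a(q^a-1)\Big)\le w(t).$$

*Proof.* Let $j=v_p(a)$. We claim that
$$w(q^a-1)=\begin{cases}r\,p^{j+1}/(p-1)&\text{if }j\le-1,\\ j+1+r/(p-1)&\text{if }j\ge-1.\end{cases}$$
For $j\le-2$, this holds because $q^a-1\equiv[\varepsilon^a-1]\bmod p$ and
$$r\,v(\varepsilon^a-1)=r\,p^{j+1}/(p-1)<1/(p-1)\le1.$$
The other cases follow by induction on $j$, since $w((1+x)^p-1)=\min(pw(x),1+w(x))$ whenever $0<w(x)\neq1/(p-1)$. In particular, $w(t)=w(\mu)=1+r/(p-1)$.

Define
$$\deg(a)=a+\frac{p^{\min(j+1,0)}}{p-1},\qquad \deg(0)=\frac1{p-1}.$$
A nonzero term $b_a\varpi^a(q^a-1)$ has valuation in $\mathbb Z+r\deg(a)$, and $w(t)\in\mathbb Z+r\deg(0)$.

The function $\deg:\mathbb Z[1/p]\to\mathbb Q$ is injective. Indeed, $v_p(\deg a)=j$ if $j\le-1$, and $v_p(\deg a)\ge0$ otherwise. So $\deg(a)$ determines $\min(j+1,0)$, and hence $a$.

Since $r$ is irrational, $t$ and the nonzero terms of the sum have pairwise distinct valuations. The lemma follows. ∎

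*Proof of Proposition 3.1.* Suppose $\lambda\ne0$, and scale so that $\lambda=1$. The hypothesis says that the class of $y-\ell$ in $B_{\mathrm{st}}^+/t\ker\nu$ is $G_K$-invariant. Averaging over $G_{K_0}/G_K$ gives an invariant class of the same form. So we may assume $K=K_0$. Fix $\kappa>w(t)+1$.

*Step 1: $w(\varphi^n(z))\to\infty$ for every $z\in\ker\nu$.* Given $s$, write $z=z'+z''$ with $z'\in A_{\inf}[1/p]\cap\ker\nu$ and $z''\in p^sA_{\mathrm{cris}}$. Then $w(\varphi^nz'')\ge s$ for all $n$. Also $z'=\sum p^i[x_i]$ with every $v(x_i)>0$, so
$$w(\varphi^nz')=\inf_i\,(i+rp^nv(x_i))\to\infty.$$

*Step 2: uniform approximation.* Put $y_n=p^{-n}\varphi^n(y)$, and consider the continuous $\mathcal B$-valued cocycles
$$\beta_n(g)=(g-1)y_n-c_p(g)t.$$
We have $\beta_0(g)=tz_g$ with $z_g\in\ker\nu$, so $\beta_n(g)=t\varphi^n(z_g)$. By Step 1, $\beta_n(g)\to0$ for each $g$. The sets
$$S_j=\{g: w(\beta_n(g))\ge\kappa\text{ for all }n\ge j\}$$
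are therefore increasing closed subgroups with union $G_K$. By Baire's theorem one of them is open, and so $S_j=G_K$ for large $j$.

Let $\mathbb E\subset C^\flat$ be the completed perfection of $k((p^\flat))$. It is the tilt of the completion of $K(p^{1/p^\infty})$. Its absolute Galois group is $G'=\{g:c_p(g)=0\}$. Approximate $y_j$ by a finite sum $y'=\sum p^i[x_i]$ with $x_i\in O_C^\flat$ algebraic over $\mathbb E$. If the approximation is close enough, then
$$w((g-1)y'-c_p(g)t)\ge\kappa\qquad\text{for all }g\in G_K.\tag{3.1}$$

*Step 3: Tate's trace argument.* The element $y'$ is fixed by an open normal subgroup $G''$ of $G'$. Choose $\alpha\in(O_C^\flat)^{G''}$ with nonzero trace $\alpha_0\in O_{\mathbb E}$. After taking $p$-power roots, we may assume $r\,v(\alpha_0)<1$. Put
$$\omega=\sum_{h\in G'/G''}[h\alpha],\qquad y''=\omega^{-1}\sum_{h\in G'/G''}[h\alpha]\,h(y').$$
Since $\omega\equiv[\alpha_0]\bmod p$, we have $w(\omega)<1$, and $\omega$ is invertible in the closure $\mathcal B_0$ of $W(O_{\mathbb E})[1/p,1/\varpi]$. The second sum is $G'$-invariant, so $y''\in\mathcal B_0$. Applying (3.1) to $g\in G'$ gives $w(y''-y')\ge\kappa-1$.

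The finite sums $z=\sum b_a\varpi^a$, with $a\in\mathbb Z[1/p]$ and $b_a\in K_0$, are dense in $\mathcal B_0$. So one of them satisfies
$$w((g-1)z-c_p(g)t)\ge\kappa-1>w(t)\qquad\text{for all }g\in G_K.$$
The polynomials $X^{p^n}-p$ are irreducible over $K_0$, so some $g$ has $c_p(g)=1$. For this $g$ we have $(g-1)z=\sum b_a\varpi^a(q^a-1)$. This contradicts Lemma 3.2. ∎

## 4. The monodromy operator

Let $M$ be a BKF module with a semilinear $G_K$-action commuting with $\varphi$. Assume that the action on $V=T(M)[1/p]$ is continuous. Put $\bar M=M\otimes_{A_{\inf},\nu}K_0$, and write $e\mapsto\bar e$ for the projection. If $e\in M[1/p]$ is invariant modulo $\mu$, define
$$\partial e:G_K\to\bar M,\qquad \partial e(g)=\overline{(g-1)e/\mu}.$$
We normalise the monodromy operator by $\mathsf N=-d/d\ell$.

**Theorem 4.1.** *Suppose that $M[1/p]/\mu$ is generated by its invariants.*

1. *$V$ is semistable, and $M\otimes B_{\mathrm{dR}}^+=D_{\mathrm{dR}}(V)\otimes_KB_{\mathrm{dR}}^+$.*
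2. *There is an isomorphism $\bar M\cong D_{\mathrm{st}}(V)$ with the following property. Suppose that $e$ is invariant modulo $\mu$, and that*
$$\partial e=(\chi-1)b_0+\sum_{i=1}^sc_{a_i}b_i\qquad(b_i\in\bar M,\ 0\ne a_i\in O_K).$$
*Then $\mathsf N\bar e=\sum_{i=1}^sv(a_i)b_i$.*

Part 1 is close to the criteria of [Du]. Part 2 is the new point.

*Proof.* (1) Put $\Xi=M\otimes B_{\mathrm{dR}}^+$. By (Q1), this is a stable lattice in $V\otimes B_{\mathrm{dR}}$. The $C$-vector space $\Xi/t\Xi$ is a quotient of $M[1/p]/\mu$, so it has an invariant basis. Since $H^1(G_K,C(i))=0$ for $i\ge1$, this basis lifts successively to an invariant basis of $\Xi$. Hence $V$ is de Rham and $\Xi=D_{\mathrm{dR}}(V)\otimes_KB_{\mathrm{dR}}^+$.

By (Q2), $V$ is semistable over a finite Galois extension $K'$ of $K$. Put $D=D_{\mathrm{st}}(V|_{G_{K'}})$, and let $\rho$ be the $K_0$-linear action of $G_K$ on $D$. Setting $\ell=0$ defines a $\varphi$-equivariant map
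$$\jmath=\exp(\ell\mathsf N):D\to V\otimes B_{\mathrm{cris}}.$$
It takes a basis of $D$ to a basis of $V\otimes B_{\mathrm{cris}}$. Because $\ell\in B_{\mathrm{dR}}^+$, this is also a basis of $\Xi$.

Compare this basis with the basis of $M\otimes B_{\mathrm{cris}}^+$ given by (Q1). The transition matrix $Y$ is invertible over both $B_{\mathrm{cris}}$ and $B_{\mathrm{dR}}^+$. It satisfies $\varphi(Y)=PYP'$, with $P$ and $P'$ invertible over $K_0$. So every $\varphi^i(Y)$ has entries in $B_{\mathrm{dR}}^+$. By (Q2), $\varphi^2(Y)$ has entries in $B_{\mathrm{cris}}^+$, and hence so does $Y$. The same applies to $Y^{-1}$.

Thus $\jmath$ gives an identification
$$M\otimes B_{\mathrm{cris}}^+=D\otimes_{K_0}B_{\mathrm{cris}}^+,\qquad g\text{ acting as }\exp(c_p(g)t\mathsf N)\circ(\rho(g)\otimes g).\tag{4.1}$$
Applying $\nu$ identifies $\bar M$ with $(D,\rho)$. Since $\bar M$ is spanned by invariants, $\rho$ is trivial. So $V$ is semistable.

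(2) Regard $e$ as an element of $D\otimes B_{\mathrm{cris}}^+$. By (4.1), $(1\otimes g)e=\exp(-c_p(g)t\mathsf N)\,g(e)$. Therefore
$$(1\otimes g-1)e\in t\cdot\big(\partial e(g)-c_p(g)\mathsf N\bar e+D\otimes\ker\nu\big).$$
The element $\lambda_i=\log[a_i^\flat]-v(a_i)\ell$ lies in $B_{\mathrm{cris}}^+$ and satisfies $(g-1)\lambda_i=(c_{a_i}(g)-v(a_i)c_p(g))t$. Put $e'=e-b_0\otimes t-\sum b_i\otimes\lambda_i$. Then
$$(1\otimes g-1)e'\in t\cdot\Big(c_p(g)\Big(\sum v(a_i)b_i-\mathsf N\bar e\Big)+D\otimes\ker\nu\Big).$$
Now apply Proposition 3.1 to each coordinate of $e'$ in a basis of $D$. ∎

## 5. From Wach bundles to representations

The field $k$ is again any perfect field. A *point* is an $O_{\bar K}$-algebra map $x:\bar R\to O_{\bar K}$. It defines a classical point with residue field $K_x=x(R)[1/p]$, and every classical point arises in this way.

A point gives a homomorphism $G_{K_x}\to G_R$, and equivariant maps $A\to A_{\inf}$ and $\tilde{\mathbf A}\to W(C^\flat)$, which we also denote by $x$. With $a_i=x(X_i)\in O_{K_x}$, the image of $g\in G_{K_x}$ in $\Gamma$ is
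$$\big((c_{a_i}(g))_i,\ g|_L\big).\tag{5.1}$$

Let $\mathcal N$ be a Wach bundle. By (Q1), $M_x=H^0(x^*\mathcal N)$ is a BKF module. By (2.1), $T(M_x)=T(\mathcal N)|_{G_{K_x}}$. Also $M_x[1/p]=N[1/p]\otimes_AA_{\inf}$, and this is generated by invariants modulo $\mu$.

So Theorem 4.1 applies to $M_x$ over the completed maximal unramified extension of $K_x$. Recall that being crystalline or semistable depends only on the action of inertia.

**Proposition 5.1.** *$T(\mathcal N)$ is crystalline in case (cr), and semistable in case (st).*

*Proof.* By Theorem 4.1(1), the representation is semistable at every point. With (Q3), this settles case (st).

In case (cr), it remains to show that $\mathsf N=0$ at each point $x$. Let $I\subset\mathrm{Gal}(L_0/K)$ be the inertia group, and put $\Gamma^0=\mathbb Z_p^d\rtimes I$. The map $\nu x:A\to W(\bar k)$ is $\Gamma^0$-invariant. This is clear on $A_L^\square$, since $\nu(q)=1$, and it follows on $A$ by formal étaleness. So $\Gamma^0$ acts linearly on
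$$\bar M_x=N\otimes_{A,\nu x}W(\bar k)[1/p].$$
The action is trivial, because this space is spanned by invariants.

Let $n\in N[1/p]$ be invariant modulo $\mu$. For $\gamma\in\Gamma^0$, let $\beta(\gamma)\in\bar M_x$ be the image of $(\gamma-1)n/\mu$. Since $\nu(\gamma(\mu)/\mu)=\chi(\gamma)$, we have
$$\beta(\gamma\gamma')=\beta(\gamma)+\chi(\gamma)\beta(\gamma').$$

The group $I$ is abelian, so $(\chi(g)-1)\beta(g')=(\chi(g')-1)\beta(g)$ for $g,g'\in I$. Hence $\beta|_I=(\chi-1)b_0$ for some $b_0$.

On $\mathbb Z_p^d$ the map $\beta$ is additive, and conjugation by $g\in I$ gives $\beta(\chi(g)\sigma)=\chi(g)\beta(\sigma)$. The open subgroup $\chi(I)\subset\mathbb Z_p^\times$ generates $\mathbb Z_p$ additively, so $\beta$ is $\mathbb Z_p$-linear on $\mathbb Z_p^d$. Thus
$$\beta(\sigma,g)=(\chi(g)-1)b_0+\sum_i\sigma_ib_i.$$

By (5.1), the image $e\in M_x[1/p]$ of $n$ satisfies $\partial e=(\chi-1)b_0+\sum c_{a_i}b_i$. Since $m=0$, all the $a_i$ are units. Theorem 4.1(2) gives $\mathsf N\bar e=0$. These $\bar e$ span $\bar M_x$, so $\mathsf N=0$. We conclude by (Q3). ∎

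**Lemma 5.2.** *If $a\in\mathbf A$ and $x(a)\in A_{\inf}$ for every point $x$, then $a\in A$.*

*Proof.* Suppose $a\not\equiv0\bmod p$. Since $A/p$ is topologically free over $O_{\hat L}^\flat$, we can write $a\equiv\lambda b\bmod p$, where $\lambda\in\hat L^\flat$ and $b\in A/p$ has nonzero image in $R_k\otimes k_L$.

This ring is reduced, with dense smooth locus. So $b$ is nonzero at some smooth $\bar k$-point, which lifts to a point $x$. Then $x(b)$ is a unit of $O_C^\flat$, and the hypothesis forces $\lambda\in O_{\hat L}^\flat$.

In every case, therefore, $a=a_0+pa'$ with $a_0\in A$. The element $a'$ satisfies the same hypothesis. Iterate, and use that $A$ is $p$-adically complete. ∎

**Proposition 5.3.** *The functor $T$ is fully faithful on Wach bundles.*

*Proof.* Put $\mathcal H=\mathcal Hom(\mathcal N,\mathcal N')$, and choose $0\to\mathcal H\to\mathcal O^s\to\mathcal O^{s'}$ as in Lemma 2.1(2). Since $A\subset\mathbf A$,
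$$H^0(U,\mathcal H)=\mathcal H_{\mathbf A}\cap A^s\quad\text{inside }\mathbf A^s.$$
This gives faithfulness.

By (2.1), a $G_R$-map $T(\mathcal N)\to T(\mathcal N')$ comes from an element $h\in\mathcal H_{\mathbf A}$ commuting with $\varphi$ and $\Gamma$. At each point $x$, Theorem 4.1(1) shows that the map sends $M_x\otimes B_{\mathrm{dR}}^+$ into $M'_x\otimes B_{\mathrm{dR}}^+$. By Fargues' theorem (Q1), $x(h)$ sends $M_x$ into $M'_x$.

So the $s$ coordinates of $h$ satisfy the hypothesis of Lemma 5.2, and $h\in H^0(U,\mathcal H)$. Compatibility with $\varphi$ and $\Gamma$ can be checked over $\mathbf A$. ∎

## 6. From representations to Wach modules

To finish the proof of Theorem A, we show that every crystalline (resp. semistable) lattice $T$ comes from a Wach module. Let $\mathcal E$ be the crystal attached to $T$ by (Q4). As in [A2, W1], we evaluate it on the coefficient ring.

### 6.1. The module over $L_1$

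In this subsection $m\ge0$ is arbitrary. The pair $(A_L,[p]_q)$ is a bounded prism over $R$, through the $\Gamma_L$-invariant map
$$R\to A_L/\xi\xrightarrow{\varphi}A_L/[p]_q.$$
Write $A_1=A_{L_1}$, and let $\iota:\mathfrak S\to A_1$ be the natural map. Then
$$f=\iota\circ\varphi:(\mathfrak S,E)\to(A_1,[p]_q)$$
is a map of prisms over $R$. It is flat: $\varphi$ is flat because $\mathfrak S/p$ is regular, and $\iota$ is flat because it is completely flat with noetherian source [St, Tag 0912].

If $m\ge1$, give $\mathfrak S$ the Breuil–Kisin log structure $\mathbb N^d\to\mathfrak S$, $e_i\mapsto X_i$, of [DLMS2]. Give $A_1$ and its quotients the pullback along $f$. The element $(\sigma,g)$ acts on this log structure by $e_i\mapsto q^{p\sigma_i}e_i$. It is an automorphism of the log prism over $R$, because $q^p$ is a Teichmüller element congruent to $1$ modulo $[p]_q$.

So $\mathcal E(A_L)$ is a $\Gamma_L$-equivariant vector bundle with Frobenius. Its representation is $T$. Indeed, the étale realisation is computed on the perfect prism $W(\bar R^\flat)$, which receives an equivariant map from $A_L$.

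Let $\mathfrak M$ and $N_1$ be the global sections of $\mathcal E(\mathfrak S)$ and $\mathcal E(A_1)$. By Lemma 2.1(2), $\mathfrak M$ is finitely generated. By flat base change, $N_1=\mathfrak M\otimes_{\mathfrak S,f}A_1$, so $N_1$ is finitely presented.

**Lemma 6.1.** *For $\gamma\in\Gamma_{L_1}$, we have $(\gamma-1)\mathfrak M\subset\mu N_1$. If $m=0$ and $\gamma\in\mathrm{Gal}(L_1/L_0)$, then $(\gamma-1)\mathfrak M\subset\mu uN_1$.*

The second congruence is a relative form of the one in [GLS].

*Proof.* Let $z=\mu$ or $z=\mu u$, respectively. We have $V(z,p)=V(z,[p]_q)=V(p,\mu)$, since $[p]_q$ is a unit times $p$ both modulo $\mu$ and modulo $u$. By Lemma 2.1(3), $A_1/z$ has no $p$-torsion and no $[p]_q$-torsion. Also $\varphi(z)\in(z)$, and $p$ is nilpotent in $A_1/(z,[p]_q)$. So $(A_1/z,[p]_q)$ is a bounded prism.

The maps $\gamma\iota$ and $\iota$ agree modulo $z$ on $u$ and on the $X_i$. By formal étaleness, they agree modulo $z$ on $\mathfrak S$. Hence $\gamma f$ and $f$ induce the same morphism $\mathfrak S\to A_1/z$. For $m\geq1$ they also agree on log structures, since $q\equiv1\bmod\mu$.

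By the crystal property, $\gamma(n)$ and $n$ have the same image in $\mathcal E(A_1/z)$ for every $n\in\mathfrak M$. Now use Lemma 2.1(3). ∎

In case (st), Lemmas 2.1(3) and 6.1 show that $N_1$ is a Wach module. This proves Theorem A in that case.

### 6.2. Descent to the cyclotomic tower

We are now in case (cr). Put $\mathcal N=\mathcal E(A)$, $N=H^0(U,\mathcal N)$ and $J=(p,\mu)$. We must show that $N$ is finitely presented and satisfies (W3).

Let $\tau$ be a topological generator of $\mathrm{Gal}(L_1/L_0)\cong\mathbb Z_p$. We have $A_1^\tau=A$, so Lemma 2.1(2) gives $N_1^\tau=N$. The maps $A/J^n\to A_1/J^n$ are faithfully flat, because $O_{\hat L_0}^\flat\to O_{\hat L_1}^\flat$ is faithfully flat and $p,\mu$ is regular on both rings.

Put $\eta=[\varepsilon-1]\in A$. Exponents of $\eta$ will lie in $\mathbb Z[1/p]_{>0}$. Note that $\eta^a$ divides $u$ for small $a$.

**Lemma 6.2.** *If $G\in1+\mu\eta^{2a}\mathrm M_s(A_1)$, then there is $Y\in1+\mu\eta^a\mathrm M_s(A_1)$ with $G\tau(Y)=Y$.*

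*Proof.* Put $P=\mathrm M_s(A_1)$ and $\psi(Z)=G\tau(Z)-Z$. The map $\psi$ is $A$-linear, and it is congruent to $\tau-1$ modulo $J$.

The cokernel of $\tau-1$ on the discrete module
$$A_1/J=R_k\otimes_kO_{\hat L_1}^\flat/(\varepsilon-1)$$
is its first Galois cohomology group. It is killed by every $\eta^b$, by Tate's argument: finite extensions of the perfect field $\hat L_0^\flat$ contain integers whose traces have arbitrarily small valuation. Hence $\eta^bP\subset\psi(P)+JP$ for all $b$.

Choose exponents $b_i$ with $\sum b_i\le a$. Given $y_0\in P$, choose inductively $z_i\in J^{i-1}P$ and $y_i\in J^iP$ with $\eta^{b_i}y_{i-1}=\psi(z_i)+y_i$. Then
$$\eta^ay_0=\psi\Big(\sum_i\eta^{a-b_1-\dots-b_i}z_i\Big).$$
So $\eta^aP\subset\psi(P)$.

Write $G=1+\mu\eta^{2a}Z_0$, and solve $\psi(Z)=-\eta^aZ_0$. Then $Y=1+\mu\eta^aZ$ has the required property. ∎

*An invariant presentation.* Base change the start of a finite free resolution of $\mathfrak M$ along $f$. This gives an exact sequence
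$$A_1^{s_2}\xrightarrow{\delta_2}A_1^{s_1}\xrightarrow{\delta_1}A_1^{s_0}\xrightarrow{\delta_0}N_1\to0.$$
Regard $\delta_i$ as the row of images of the standard basis vectors. Call it *nearly invariant* if $\tau(\delta_i)\equiv\delta_i\bmod\mu\eta^{2a}$ for some $a$. All three maps are nearly invariant, by Lemma 6.1 and the congruence $\tau f\equiv f\bmod\mu u$.

We make them invariant one at a time. Suppose that $\delta_j$ is invariant for $j<i$. The image of $\delta_i$ is $N_1$ if $i=0$, and $\ker\delta_{i-1}$ otherwise. So the image is $\tau$-stable, and the cokernel of $\delta_i$ has no $\mu\eta^{2a}$-torsion. It follows that $\tau(\delta_i)=\delta_iG$ for a matrix $G\equiv1\bmod\mu\eta^{2a}$.

Take $Y$ from Lemma 6.2. Replace $\delta_i$ by $\delta_iY$, which is invariant. If $i<2$, replace $\delta_{i+1}$ by $Y^{-1}\delta_{i+1}$, which is still nearly invariant.

After three steps, the sequence comes from a complex
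$$P_2\to P_1\to P_0\to N$$
with $P_i$ finite free over $A$. The images in $N$ of the basis of $P_0$ are congruent modulo $\mu N_1$ to elements of $\mathfrak M$. By Lemma 6.1 and the equality $N\cap\mu N_1=\mu N$, they are $\Gamma$-invariant modulo $\mu N$.

It remains to show that $N'=\operatorname{coker}(P_1\to P_0)$ maps isomorphically to $N$. By Lemma 2.1(1), the following two facts suffice.

*The sequence $p,\mu$ is regular on $N'$.* Let $P_\bullet$ be the complex $P_2\to P_1\to P_0$. Since $p,\mu$ is regular on $A_1$ and on $N_1$,
$$H_1(P_\bullet\otimes A_1/J)=\operatorname{Tor}_1^{A_1}(N_1,A_1/J)=0.$$
By faithful flatness, $H_1(P_\bullet/J)=0$. The long exact sequence for $\mu$ shows that $\mu$ is injective on $N'/p$ and surjective on $H_1(P_\bullet/p)$. The latter module is derived $\mu$-complete, so it vanishes. The long exact sequence for $p$ now shows that $p$ is injective on $N'$.

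*The map $\tilde N'|_U\to\mathcal N$ is an isomorphism.* Consider the complex of vector bundles $\tilde P_1\to\tilde P_0\to\mathcal N\to0$. The points where its fibre is not exact form a closed subset $V(\mathfrak a)\cap U$, for some ideal $\mathfrak a\subset A$. This subset has empty preimage in $\operatorname{Spec}A_1$, so $J^n\subset\mathfrak aA_1$ for some $n$.

Faithful flatness modulo $J^{n+1}$ gives $J^n\subset\mathfrak a+J^{n+1}$. Nakayama's lemma then gives $J^n\subset\mathfrak a$. So the complex is exact on every fibre over $U$, and hence exact.

Thus $N=N'$ is a Wach module with representation $T$. Together with Propositions 5.1 and 5.3, this proves Theorem A. ∎

## 7. The corollaries

*Proof of Corollary B.* Take $d=0$ in case (cr), so that $A$ is Watanabe's ring. A module $N$ satisfying condition 1 is a Wach module, so $T(N)$ is crystalline. By the main theorem of [W1], $T(N)\cong T(N')$ for some $N'$ satisfying conditions 1 and 2. By Proposition 5.3, $N\cong N'$. ∎

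*Proof of Corollary C.* Since $\chi\equiv1\bmod p^n$ on $G_K$, the group $\Gamma$ acts trivially on $A^{(n)}/\mu$. This gives the statement about (W3).

A Wach bundle over $A^{(n)}$ pulls back to one over $A$ with the same representation. That representation is therefore crystalline.

The ring $A^{(n)}/p=R_k[[\varepsilon^{1/p^n}-1]]$ has the same completed perfection as $A/p$. So (2.1), Lemma 5.2 and Proposition 5.3 hold for $A^{(n)}$, with the same proofs.

Finally, $(A^{(n)},[p]_q)$ is a prism over $R$. The structure map is Frobenius on $R_0$ and sends $\zeta_{p^n}$ to $q^{p^{1-n}}$. It is $\Gamma$-invariant and compatible with $A^{(n)}\to A$. Let $N$ be the module of global sections of $\mathcal E(A^{(n)})$. It is finitely presented by Lemma 2.1(2), as $A^{(n)}$ is noetherian.

The group $\Gamma$ acts trivially on the prism $A^{(n)}/\mu$, and hence on $N/\mu N$ by Lemma 2.1(3). So $N$ is a Wach module with representation $T$. ∎
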